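\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\slim}{s-lim}

\title{Rapid Decay, Wave Operators and the Absolutely Continuous Spectrum
of Open Manifolds beyond the Trace Class}
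\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a unimodular group act properly and cocompactly on a Clifford bundle over an
open manifold, and assume that the group has the rapid decay property with exponent
$\nu$. We prove that the wave operators of the generalized Dirac operator and of its
square exist and are complete for every perturbation of size $O(r^{-\nu-\varepsilon})$,
combined with any compact change of the topology. The volume may grow exponentially,
so the perturbation need not belong to any $L_p$, $p<\infty$. Nothing is assumed about
the spectrum of the periodic operator, and for the Laplace operator on forms nothing is
assumed about derivatives of the perturbation. On Sol, where rapid decay fails, an
exponentially decaying perturbation can destroy the wave operators.
\end{abstract}

\section{Introduction}

We pursue three aims: 1. a limiting absorption principle for periodic operators on
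open manifolds of exponential growth, 2. a complete scattering theory for perturbations
which are far from integrable, 3. examples which show the limits of such a theory.

We compare two Clifford bundles $(E,h,\nabla,\cl)\to(M^n,g)$ and
$(E',h',\nabla',\cl')\to(M'^n,g')$, identified outside compact sets, and their
generalized Dirac operators $D$, $D'$. The first bundle is periodic, i.e. a unimodular
locally compact group $G$ acts on it, properly and cocompactly. The main example is a
Galois covering of a closed manifold with an arbitrary metric. Fix $o\in M$ and set
$r=\dist(o,\cdot)$, $G_R=\{\gamma\in G\mid r(\gamma o)\le R\}$. Our only hypothesis
on the periodic bundle is that $G$ has the rapid decay property of Haagerup and
Jolissaint \cite{Ha,Jo}: for some $C_0,\nu>0$,
\begin{equation}\label{RD}
\|f*k\|_2^2\le C_0R^\nu\|f\|_2^2\|k\|_2^2
\quad\text{for } R\ge1,\ f,k\in L_2(G),\ \supp f\subset G_R .
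\end{equation}
Thus $\nu$ is twice the usual degree of rapid decay. The perturbation is measured by
the pointwise norms
\begin{equation}\label{delta}
\delta=|g'-g|+|h'-h|+|\nabla'-\nabla|+|\cl'-\cl| .
\end{equation}
For $D=d+d^*$ we take simply $\delta=|g'-g|$. The main result, theorem \ref{main},
says in particular that if
\begin{equation}\label{power}
\delta=O(r^{-\nu-\varepsilon})\quad\text{for some }\varepsilon>0,
\end{equation}
\emph{then the wave operators of $(D',D)$ and of $(D'^2,D^2)$ exist and are complete.}
Hence the absolutely continuous parts are unitarily equivalent. For the universal
covering of a closed manifold with word hyperbolic fundamental group one can take
$\nu=3$, in every dimension and for every metric. The theorem also applies to cocompact
cubical groups, to mapping class groups, to symmetric spaces of any rank, and to all
closed orientable $3$--manifolds without a Sol summand.

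Our starting point is Eichhorn's paper \cite{Ei}. He proves that the absolutely
continuous spectrum is constant on each generalized component of the space of
Clifford bundles of bounded geometry. There the differences in \eqref{delta}, and
sufficiently many of their derivatives, are integrable. The assumptions on derivatives,
curvature and injectivity radius were later relaxed, for functions in \cite{MS,HPW,GT},
for forms in \cite{BGM,Ba} and for spinors in \cite{BoG}. All these results rest on
trace class estimates, and on a periodic manifold all of them require $\delta\in L_1$.
If the volume grows exponentially, no bound by a power of $r$ implies this.
Non--integrable perturbations have been treated when more is known about the unperturbed
operator: by Fourier or Floquet analysis \cite{Ag,BY}, on ends with prescribed
asymptotics \cite{IL}, or under convexity and decay conditions on distance spheres
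\cite{IS}. See also \cite{Kai} for resolvent estimates on symmetric spaces. A general
periodic metric offers none of these structures. To our knowledge, rapid decay has not
been used in scattering theory before.

The argument runs as follows. Section 2 fixes the class of perturbations. It contains
both \eqref{power} and the integrable perturbations of \cite{Ei}. Let $H=D$ or $D^2$,
let $P$ be its spectral measure and $N$ its density of states. The trace class method
rests on an estimate of the form
$\|1_{\{r<R\}}P(X)\|_{\HS}^2\le C\vol\{r<R\}\,N(X)$. In section 3 we show that for the
operator norm the volume can be replaced by a power of $R$,
\begin{equation}\label{key}
\|1_{\{r<R\}}P(X)\|^2\le CR^\nu N(X).
\end{equation}
This controls the imaginary part of the resolvent. To control the real part as well, we
prove that for suitable weights $w$ the map $f\mapsto wf(H)w$ factors through a Hilbert
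space,
\begin{equation}\label{factor}
\|wf(H)w\|\le C\|\Lambda f\|_{\cK}\le C'\int|f|\,dN .
\end{equation}
Rapid decay is used once for each of the two inequalities. Hilbert space valued Cauchy
integrals have boundary values almost everywhere, and section 4 deduces the limiting
absorption principle. This last step is the idea of Birman and Entina \cite{BE}, whose
$\cK$ is the Hilbert--Schmidt class. Our operators $wf(H)w$ need not be Hilbert--Schmidt,
and \eqref{factor} is the new point of this paper.

Section 5 passes from boundary values to wave operators, along the lines of the
stationary theory \cite{KK,Ya}. Section 6 verifies its hypothesis for a variation of the
Clifford structure and a compact topological perturbation. Section 7 contains the main
theorem and examples. In section 8 we show that the conclusion fails on Sol for a
perturbation of size $O(e^{-r/4})$, and that no exponent in \eqref{power} works for all
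groups with rapid decay.

We do not claim that $\nu$ is the best exponent for each individual operator. For
potentials on $\R^n$ the classical threshold is $1$, not $n$. We also make no assertion
about the singular spectrum. The relative determinants of \cite{Ei} need the trace class
and are not extended here.

\section{Periodic Clifford bundles, short range perturbations and weights}

All manifolds and bundles are smooth. We write $\cl$ for Clifford multiplication by
covectors, so $D=\cl\circ\nabla$. Over a complete manifold, $D$ and $D^2$ are essentially
self-adjoint on $C_c^\infty(E)$ \cite{Ch}, and we use the same letters for their closures.
Scalar products are linear in the first argument.

\begin{defi}
A Clifford bundle $E\to M$ over a connected open manifold is \emph{periodic of exponent
$\nu$} if a second countable unimodular locally compact group $G$ acts continuously on it
by automorphisms of $(g,h,\nabla,\cl)$, the action on $M$ is proper and cocompact, and
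\eqref{RD} holds. Here $(f*k)(\gamma)=\int_Gf(\sigma)k(\sigma^{-1}\gamma)\,d\sigma$.
\end{defi}

Such an $M$ is complete, and uniformly in $x$
\begin{equation}\label{vol}
\vol B_1(x)\ge C^{-1},\qquad \vol B_R(x)\le Ce^{CR}.
\end{equation}
The curvature term in $D^2=\nabla^*\nabla+\mathcal R$ is bounded. Hence compactly
supported Lipschitz sections satisfy
\begin{equation}\label{gard}
\|\nabla u\|\le C(\|u\|+\|Du\|).
\end{equation}
The action induces a strongly continuous unitary representation $\gamma\mapsto U_\gamma$
on $\cH=L_2(M,E)$ which commutes with $D$.

Let $E'\to M'$ be a second Clifford bundle. Let $K\subset M$, $K'\subset M'$ be compact
submanifolds of codimension zero, possibly empty. Suppose that
$M_\ext=M\setminus\operatorname{int}K$ is identified with
$M'\setminus\operatorname{int}K'$ by a diffeomorphism, covered by an isomorphism of vector
bundles. On $M_\ext$ define $\delta$ by \eqref{delta}, with norms taken in $g$ and $h$.
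By the \emph{de Rham case} we mean that $E$, $E'$ are the complexified exterior algebras,
identified by the diffeomorphism, and that $D$, $D'$ are the operators $d+d^*$ of $g$, $g'$.
In that case we set $\delta=|g'-g|$ instead.

\begin{defi}
$E'$ is a \emph{short range perturbation} of $E$ if $\delta\le\beta(r)+\delta_1$ on
$M_\ext$. Here $\beta:[0,\infty)\to[0,\infty)$ is nonincreasing, $\delta_1\ge0$ is a
function on $M$, and
\begin{equation}\label{SR}
\int_1^\infty\beta(t)\,t^{\nu-1}\,dt<\infty,\qquad
\delta_1^*\in L_1(M),\quad\text{where }\delta_1^*(x)=\sup_{B_1(x)}\delta_1 .
\end{equation}
\end{defi}

Since $\delta_1(x)\vol B_1(x)\le\int_{B_1(x)}\delta_1^*$, the function $\delta$ tends to
zero at infinity. So $g',h'$ are quasi isometric to $g,h$ on $M_\ext$, and $M'$ is complete.

\begin{remark}
Condition \eqref{power} is a case of \eqref{SR} with $\delta_1=0$. If the four differences
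have integrable derivatives up to an order greater than $n$, the local Sobolev inequality
gives \eqref{SR} with $\beta=0$. Thus the perturbations of $E$ admitted in \cite{Ei} are of
short range.
\end{remark}

Set $M_0=\{r<1\}$ and $M_k=\{2^{k-1}\le r<2^k\}$ for $k\ge1$. We call a function $v\ge0$
\emph{temperate} if $v(x)\le e^{L\dist(x,y)}v(y)$ for some $L$ and all $x,y$. We call a
measurable function $w>0$ \emph{admissible} if
\begin{equation}\label{adm}
w^2\le\sum_{k\ge0}b_k1_{M_k}+v,\qquad b_k\ge0,\quad \sum_kb_k2^{k\nu}<\infty,
\end{equation}
where $v$ is temperate and integrable. By \eqref{vol}, admissible functions are bounded.
The function $(1+r)^{-s}$ is admissible for $s>\nu/2$.

\begin{lemma}\label{weights}
Let $E'$ be a short range perturbation, $s>\nu/2$, and $K_1\subset M$ compact. There are
positive temperate functions $w_1\le w$, both equal to $1$ on $K_1$, such that $w$ is
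admissible, $w_1/w\to0$ at infinity, $\delta\le Cw_1^2$ and $(1+r)^{-s}\le Cw_1$.
\end{lemma}

\begin{proof}
We may replace $\beta(t)$ by $\beta(t)+(1+t)^{-2s}$. By monotonicity,
$\sum_k2^{k\nu}\beta(2^k)<\infty$. The function
$\hat\beta(t)=\sup_{t'\ge0}e^{-|t-t'|}\beta(t')$ has a Lipschitz logarithm, and
\[ \beta(t)\le\hat\beta(t)\le\beta(t/2)+e^{-t/2}\beta(0). \]
Hence $b_k=\sup_{M_k}\hat\beta(r)$ satisfies $\sum b_k2^{k\nu}<\infty$. Next put
$v(x)=\int_Me^{-L\dist(x,y)}\delta_1^*(y)\,dy$. This function is temperate. By \eqref{vol}
it is integrable for large $L$, and $\delta_1\le Cv$.

Choose a nondecreasing Lipschitz function $\vartheta\ge1$ which tends to infinity so slowly
that $\sum\vartheta(2^k)b_k2^{k\nu}$ and $\int\vartheta(r)v$ remain finite. Set
$w_1^2=\hat\beta(r)+v$ and $w^2=\vartheta(r)w_1^2$. Finally multiply $\log w_1$ and $\log w$
by a smooth function with values in $[0,1]$ which vanishes on $K_1$ and equals $1$ outside a
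compact set. This changes the weights only by bounded factors.
\end{proof}

\section{General estimates for invariant kernels}

In this section and the next, $E$ is periodic of exponent $\nu$, and $H=D$ or $H=D^2$.
We choose a continuous compactly supported function $c\ge0$ on $M$ such that its translates
$c_\gamma=U_\gamma cU_\gamma^*$ satisfy
\begin{equation}\label{part}
\int_Gc_\gamma(x)^2\,d\gamma=1\qquad\text{for all }x\in M .
\end{equation}
To obtain it, start from a compactly supported function which is positive somewhere on each
orbit, and divide by the square root of the corresponding integral. Fix $r_0$ with
$\supp c\subset\{r\le r_0\}$. For $u\in\cH$ put $a_u(\gamma)=\|c_\gamma u\|$. Then
$\|a_u\|_{L_2(G)}=\|u\|$. If $u$ vanishes outside $\{r<R\}$, then $a_u$ vanishes outside
$G_{R+r_0}$.

By elliptic regularity, $P(X)c$ is a Hilbert--Schmidt operator for bounded Borel sets $X$.
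So the density of states $N(X)=\|P(X)c\|_{\HS}^2$ is a locally finite measure on $\R$.
Throughout this section $f$ denotes a bounded Borel function on $\R$ with bounded support.
We have
\begin{equation}\label{dos}
\|f(H)c\|_{\HS}^2=\int|f|^2\,dN .
\end{equation}

The first lemma is the familiar reformulation of rapid decay by matrix coefficients,
cf. \cite{BGa}.

\begin{lemma}\label{coef}
For Hilbert--Schmidt operators $S_1,S_2$ on $\cH$ and $R\ge1$,
\[ \int_{G_R}\|S_1^*U_\gamma S_2\|_{\HS}^2\,d\gamma
   \le C_0R^\nu\|S_1\|_{\HS}^2\|S_2\|_{\HS}^2 . \]
\end{lemma}

\begin{proof}
Let $u,u'\in\cH$ and $\varphi(\gamma)=1_{G_R}(\gamma)\,|\sk{U_\gamma u}{u'}|$. By
\eqref{part}, $\varphi(\gamma)\le\int_Ga_u(\gamma^{-1}\sigma)a_{u'}(\sigma)\,d\sigma$.
Multiply by $\varphi(\gamma)$, integrate and use \eqref{RD}:
\[ \|\varphi\|_2^2\le\sk{\varphi*a_u}{a_{u'}}
   \le(C_0R^\nu)^{1/2}\|\varphi\|_2\|u\|\|u'\| . \]
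Thus $\|\varphi\|_2^2\le C_0R^\nu\|u\|^2\|u'\|^2$. Take $u=S_2e_i$, $u'=S_1e_j$ for an
orthonormal basis $(e_i)$, and sum over $i,j$.
\end{proof}

\begin{coro}\label{ball}
$\|1_{\{r<R\}}f(H)\|^2\le C_0(R+r_0)^\nu\int|f|^2\,dN$ for $R\ge1$.
\end{coro}

\begin{proof}
By \eqref{part} and the invariance of $H$,
\[ \|1_{\{r<R\}}f(H)u\|^2\le\int_{G_{R+r_0}}\|cf(H)U_{\gamma^{-1}}u\|^2\,d\gamma . \]
The sets $G_R$ and the Haar measure are invariant under inversion. Apply \ref{coef} with
$S_1=\bar f(H)c$ and with $S_2$ of rank one.
\end{proof}

This contains \eqref{key}. We now use rapid decay in the opposite direction, to recover an
invariant operator from one row of its kernel. Set
\[ k_f(\gamma)=c\,U_\gamma f(H)\,c,\qquad R_j=2^{j+1}+2r_0 . \]
The function $k_f$ is continuous with values in the Hilbert--Schmidt class $\mathcal S_2$.

\begin{lemma}\label{block}
For $0\le i\le j$, the squared norms of $1_{M_i}f(H)1_{M_j}$ and $1_{M_j}f(H)1_{M_i}$ are
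at most
\[ C_0R_i^\nu\int_{G_{R_j}}\|k_f(\gamma)\|_{\HS}^2\,d\gamma . \]
\end{lemma}

\begin{proof}
Let one of the sections $u,u'$ vanish outside $M_i$ and the other outside $M_j$.
By \eqref{part},
\[ \sk{f(H)u}{u'}=\int_G\int_G
   \sk{c_\sigma f(H)c_\gamma\,(c_\gamma u)}{c_\sigma u'}\,d\sigma\,d\gamma . \]
Here $c_\sigma f(H)c_\gamma=U_\sigma k_f(\sigma^{-1}\gamma)U_\gamma^*$, and the integrand
vanishes unless $\sigma^{-1}\gamma\in G_{R_j}$. Put
$\kappa=1_{G_{R_j}}\|k_f\|_{\HS}$ and $\check\kappa(\gamma)=\kappa(\gamma^{-1})$. Then
\[ |\sk{f(H)u}{u'}|\le\sk{a_{u'}*\kappa}{a_u}=\sk{a_u*\check\kappa}{a_{u'}},
   \qquad\|\check\kappa\|_2=\|\kappa\|_2 . \]
One of the functions $a_u$, $a_{u'}$ is supported in $G_{R_i}$. Apply \eqref{RD} to the
convolution in which it is the left factor.
\end{proof}

It matters that only the smaller radius $R_i$ appears in front of the integral.

\begin{prop}\label{hilb}
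Let $w$ be admissible. There are a separable Hilbert space $\cK$ and a linear map
$f\mapsto\Lambda f\in\cK$ such that \eqref{factor} holds for all $f$.
\end{prop}

\begin{proof}
Take $b_j$, $v$ from \eqref{adm}. Put $w_0=\sum b_j^{1/2}1_{M_j}$ and
$b=C_0\sum b_jR_j^\nu<\infty$. Let $\cK_0$ be the weighted $L_2$--space of
$\mathcal S_2$--valued functions on $G$ with norm
\[ \|k\|_{\cK_0}^2=\sum_jb_j\int_{G_{R_j}}\|k(\gamma)\|_{\HS}^2\,d\gamma . \]
Write $f=\bar f_1f_2$ with $|f_1|^2=|f_2|^2=|f|$. Then
$k_f(\gamma)=(f_1(H)c)^*U_\gamma(f_2(H)c)$. So \ref{coef} and \eqref{dos} give
\begin{equation}\label{h1}
\|k_f\|_{\cK_0}\le b^{1/2}\int|f|\,dN .
\end{equation}
The squared norm of a block matrix is at most the sum of the squared norms of its blocks.
Hence \ref{block} yields
\begin{equation}\label{h2}
\|w_0f(H)w_0\|^2\le\sum_{i,j}b_ib_j\|1_{M_i}f(H)1_{M_j}\|^2\le2b\,\|k_f\|_{\cK_0}^2 .
\end{equation}

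We turn to the terms which contain $v$. Since $v$ is temperate,
$\sup_{\supp c_\gamma}v\le C\int_Mc_\gamma^2v$. Together with \eqref{part} and \eqref{dos}
this gives
\[ \|f(H)v^{1/2}\|_{\HS}^2=\int_G\|f(H)c_\gamma v^{1/2}\|_{\HS}^2\,d\gamma
   \le C\|v\|_{L_1}\int|f|^2\,dN . \]
By \ref{ball} we also have $\|w_0f(H)\|^2\le b\int|f|^2dN$. Apply these two estimates and
their adjoints to the factors $\bar f_1$, $f_2$. It follows that
\[ Y_f=w_0f(H)v^{1/2}+v^{1/2}f(H)w_0+v^{1/2}f(H)v^{1/2} \]
satisfies $\|Y_f\|_{\HS}\le C\int|f|\,dN$.

Set $\cK=\cK_0\oplus\mathcal S_2$ and $\Lambda f=(k_f,Y_f)$. The last estimate and \eqref{h1}
give the second inequality in \eqref{factor}. Since $w\le w_0+v^{1/2}$, we have
$\|wf(H)w\|\le\|w_0f(H)w_0\|+\|Y_f\|$, and \eqref{h2} gives the first.
\end{proof}

\section{Boundary values of the resolvent}

We say that a function on $\C\setminus\R$ with values in a Banach space \emph{has boundary
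values} if, at almost every $\lambda\in\R$, it has a nontangential limit in norm from each
of the two half planes.

We recall two classical facts \cite{Ko}. Let $\mu$ be a finite complex measure on a bounded
interval $I$. First, its Cauchy integral $\mathcal C\mu(z)=\int(t-z)^{-1}d\mu(t)$ has
boundary values. Second, let $\Gamma_\lambda$ be the cone
$\{|\operatorname{Re}z-\lambda|\le\alpha|\operatorname{Im}z|,\ 0<|\operatorname{Im}z|\le1\}$.
The theorems of Kolmogorov--Smirnov and Hardy--Littlewood give, for every bounded interval $I'$,
\begin{equation}\label{kolm}
\int_{I'}\sup_{z\in\Gamma_\lambda}|\mathcal C\mu(z)|^{1/2}\,d\lambda
\le C(\alpha,I,I')\,\|\mu\|^{1/2}.
\end{equation}
The following vector valued version is also known, cf. \cite[Chapter 1]{Ya}. We include a
proof of the form which we need.

\begin{lemma}\label{cauchy}
Let $N$ be a finite measure on a bounded interval $I$, and let $\Lambda$ be a bounded linear
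map from $L_1(I,N)$ to a separable Hilbert space. Put $f_z(t)=1_I(t)(t-z)^{-1}$. Then
$z\mapsto\Lambda f_z$ has boundary values.
\end{lemma}

\begin{proof}
In an orthonormal basis, the coordinates of $\Lambda f$ are $\int fh_j\,dN$ with
$h_j\in L_\infty(N)$. Testing with finite linear combinations with rational coefficients
shows that $\sum|h_j|^2\le\|\Lambda\|^2$ holds $N$--almost everywhere. The coordinates
$\mathcal C_j=\mathcal C(h_jN)$ of $\Lambda f_z$ have boundary values.

Let $\xi_j$ be independent standard complex Gaussian variables. For finitely many numbers
$a_j$, the expectation $\mathbb E|\sum\xi_ja_j|^{1/2}$ is a universal constant times
$(\sum|a_j|^2)^{1/4}$. Apply \eqref{kolm} to the measures $\sum_{p<j\le q}\xi_jh_jN$, take
expectations and use Jensen's inequality. After letting $q\to\infty$ we obtain
\[ \int_{I'}\sup_{z\in\Gamma_\lambda}\Big(\sum_{j>p}|\mathcal C_j(z)|^2\Big)^{1/4}d\lambda
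   \le C\Big(\int\Big(\sum_{j>p}|h_j|^2\Big)^{1/2}dN\Big)^{1/2}. \]
The right hand side tends to zero as $p\to\infty$, and the integrand on the left decreases
with $p$. So for almost every $\lambda$ the tails tend to zero uniformly in $\Gamma_\lambda$.
Letting $\alpha$ run through the positive integers proves the assertion.
\end{proof}

\begin{theorem}\label{lap}
Let $E$ be periodic of exponent $\nu$, let $H=D$ or $D^2$, and let $w$ be admissible.
Then $w(H-z)^{-1}w$ has boundary values in the operator norm.
\end{theorem}

\begin{proof}
Let $I$ be a bounded open interval. The operator $P(\R\setminus I)(H-z)^{-1}$ is holomorphic
across $I$. The remaining part of the resolvent is $f_z(H)$. By \ref{hilb}, $\Lambda$ extends
to a bounded map on $L_1(I,N)$, and
\[ \|wf_z(H)w-wf_{z'}(H)w\|\le C\|\Lambda f_z-\Lambda f_{z'}\|_{\cK}. \]
Now \ref{cauchy} gives the limits at almost every point of $I$.
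\end{proof}

\section{Wave operators under a factorization of the resolvent difference}

Theorem \ref{lap} gives no continuity in $\lambda$ and no interval free of exceptional
points. Boundary values almost everywhere nevertheless suffice. This principle belongs to
stationary scattering theory \cite{BE,KK,Ya}; see \cite{Az} for a version with additive
perturbations. We prove a version for resolvent differences.

In this section $H$, $H'$ are arbitrary self-adjoint operators in a separable Hilbert space.
We denote their resolvents by $R(z)$, $R'(z)$ and their spectral measures by $P$, $P'$.

\begin{theorem}\label{abs}
Let $w$ be a bounded, self-adjoint, injective operator such that $wR(z)w$ has boundary values.
Assume that, at some common point $z_0$ of the resolvent sets,
\begin{equation}\label{wBw}
R'(z_0)-R(z_0)=wBw,\qquad B\text{ compact}.
\end{equation}
Then $wR'(z)w$ has boundary values. The wave operators
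$\slim_{t\to\pm\infty}e^{itH'}e^{-itH}P_{ac}(H)$ exist and map $\cH_{ac}(H)$ unitarily onto
$\cH_{ac}(H')$.
\end{theorem}

\begin{proof}
We treat the upper half plane and $t\to+\infty$. The other sign is handled in the same way.

\medskip\noindent{\bf 1.} \emph{Boundary values for $H'$.}
Put $\zeta=z-z_0$ and $Q(z)=1+\zeta R(z)=(1-\zeta R(z_0))^{-1}$, and define $Q'$ likewise.
By \eqref{wBw}, $Q-Q'=-\zeta Q'wBwQ$. Hence
\begin{equation}\label{QF}
Q(z)w=Q'(z)wF(z),\qquad F(z)=1-BT(z),\qquad T(z)=\zeta\,wQ(z)w .
\end{equation}
For nonreal $z$, $F(z)$ is injective because $Q(z)w$ is. Since $F-1$ is compact, $F(z)$ is
invertible. The functions $T$ and $F$ have boundary values. We claim that $F(\lambda+i0)$ is
invertible for almost every $\lambda$.

Suppose not. Then there is a compact set $\Omega$, of positive measure and of diameter less
than $1$, on which the limit of $T$ exists and $F(\lambda+i0)$ is not invertible. After
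shrinking $\Omega$ we have $\|T\|\le C$ on
\[ \mathcal T=\{x+iy\mid\dist(x,\Omega)<y<1\}. \]
This is a Jordan domain whose boundary is rectifiable and contains $\Omega$. Choose $B_0$ of
finite rank with $\|B-B_0\|\le1/(2C)$, and set $F_1=1-(B-B_0)T$. The function
\[ \det(F_1^{-1}F)=\det(1-F_1^{-1}B_0T) \]
is bounded and holomorphic on $\mathcal T$ and has no zeros. Its nontangential limit vanishes
on $\Omega$. By the uniqueness theorem of Luzin and Privalov \cite{Ko}, a holomorphic function
on such a domain with nontangential limit zero on a set of positive length vanishes
identically. This contradiction proves the claim.

Now $wQ'w=(wQw)F^{-1}$ has boundary values, and so does $wR'w$.

\medskip\noindent{\bf 2.} \emph{Local wave operators.}
For a positive integer $l$, let $\Omega$ now be the set of all $\lambda\in[-l,l]$ with
\begin{equation}\label{Om}
\|wR(\lambda+i\varepsilon)w\|+\|wR'(\lambda+i\varepsilon)w\|\le l
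\qquad\text{for }0<\varepsilon\le1 .
\end{equation}
These sets are compact and exhaust $\R$ up to a null set. By the theorem of Kato and Lavine
\cite[Theorem XIII.30]{RS}, \eqref{Om} implies
\begin{equation}\label{smooth}
\int_\R\|we^{-itH}P(\Omega)u\|^2\,dt\le C\|u\|^2,
\end{equation}
and the same for $H'$. Since $w$ has dense range, the range of $P(\Omega)$ lies in
$\cH_{ac}(H)$.

Let $u=P(\Omega)u$, $u'=P'(\Omega)u'$, and put $u_t=e^{-itH}u$, $u'_t=e^{-itH'}u'$.
By \eqref{wBw},
\[ i\frac{d}{dt}\sk{u_t}{u'_t}=\sk{Hu_t}{u'_t}-\sk{u_t}{H'u'_t}
   =\sk{Bw(H-z_0)u_t}{w(H'-\bar z_0)u'_t}. \]
By \eqref{smooth}, the integral of the right hand side over $[t_1,t_2]$ tends to zero as
$t_1,t_2\to\infty$, uniformly for $\|u'\|\le1$. Therefore $P'(\Omega)e^{itH'}u_t$ converges
in norm. In particular, the limit
\[ \theta=\lim_{t\to\infty}\|P'(\Omega^c)u_t\|^2 \]
exists.

\medskip\noindent{\bf 3.} \emph{No mass leaves $\Omega$.}
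We show that $\theta=0$ if $u=P(\Omega)w\phi$ for some vector $\phi$. Taking Abel means and
using Plancherel's theorem, we get
\begin{equation}\label{abel}
\theta=\lim_{\varepsilon\downarrow0}\int_\R\frac\varepsilon\pi
\|P'(\Omega^c)R(\lambda+i\varepsilon)u\|^2\,d\lambda .
\end{equation}
The integrand is bounded by the Poisson integral of the spectral measure of $u$. This measure
is absolutely continuous, so the majorant converges in $L_1(\R)$. It is thus enough to show
that the integrand tends to zero almost everywhere. For almost every $\lambda\notin\Omega$ the
majorant already does so.

For almost every $\lambda\in\Omega$, Fatou's theorem on Poisson integrals gives
\[ \varepsilon\|R(\lambda+i\varepsilon)P(\Omega^c)w\phi\|^2\to0,\qquad
   \varepsilon\|P'(\Omega^c)R'(\lambda+i\varepsilon)w\phi'\|^2\to0 \]
for all $\phi'$ in a fixed countable dense set. The first relation allows us to replace $u$ by
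$w\phi$ in the integrand. By \eqref{Om},
$\varepsilon\|R'(\lambda+i\varepsilon)w\|^2=\|\operatorname{Im}wR'(\lambda+i\varepsilon)w\|\le l$.
So the second relation shows that
$\varepsilon^{1/2}P'(\Omega^c)R'(\lambda+i\varepsilon)w\to0$ strongly. Finally \eqref{QF} reads
\[ R(z)w\phi=R'(z)wF(z)\phi+\zeta^{-1}w(F(z)-1)\phi, \]
and $F(\lambda+i\varepsilon)\phi$ converges for almost every $\lambda$. Hence the integrand in
\eqref{abel} tends to zero almost everywhere, and $\theta=0$.

\medskip\noindent{\bf 4.} \emph{Conclusion.}
By steps 2 and 3, $e^{itH'}e^{-itH}u$ converges for $u=P(\Omega)w\phi$. As $l$ and $\phi$ vary,
these vectors are dense in $\cH_{ac}(H)$. So the wave operator exists. By step 1 the hypotheses
are symmetric in $H$ and $H'$, so the wave operator in the opposite direction exists too. The
two are isometries between the absolutely continuous subspaces and are inverse to each other.
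\end{proof}

\section{Factorization under variation of the Clifford structure and compact topological
perturbations}

Let $E'$ be a short range perturbation of $E$, and $\cH'=L_2(M',E')$. Choose a smooth function
$\chi$ on $M$ which vanishes near $K$ and equals $1$ outside a compact set. Define
\[ J:\cH\to\cH',\qquad Ju=\chi u . \]
Let $K_1$ be a closed ball about $o$ whose interior contains $\supp(1-\chi)$, and put
$K_1'=K'\cup(K_1\cap M_\ext)$. Take $w_1$, $w$ from \ref{weights}. We regard them as functions
on $M'$ too, equal to $1$ on $K'$. Their logarithms are Lipschitz for both metrics.

Over $M_\ext$ the two $L_2$ scalar products are related by $\sk{u}{u'}'=\sk{Au}{u'}$. Here $A$
is a positive endomorphism field, $A$ and $A^{-1}$ are bounded, and $|A-1|\le C\delta$.
We define a unitary map $\cI:\cH\to\cH'$ as follows. Outside $K_1$ it is multiplication by
$A^{-1/2}$. On $L_2(K_1,E)$ it is an arbitrary unitary map onto $L_2(K_1',E')$. Then
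\begin{equation}\label{IJ}
\cI w=w\cI,\qquad|\sk{(\cI-J)u}{u'}'|\le C\|w_1u\|\,\|w_1u'\|' .
\end{equation}

\begin{lemma}\label{form}
For $u$ in the domain of $D$ and $u'$ in the domain of $D'$,
\[ |\sk{JDu}{u'}'-\sk{Ju}{D'u'}'|
   \le C\big(\|w_1u\|+\|w_1Du\|\big)\big(\|w_1u'\|'+\|w_1D'u'\|'\big). \]
\end{lemma}

\begin{proof}
By essential self-adjointness we may assume that $u,u'$ are smooth and compactly supported.
Put $u_1=\chi u$. Then $JDu=Du_1-\cl(d\chi)u$, and the last term is supported where $w_1=1$.
So it suffices to estimate
\[ \Phi=\sk{Du_1}{u'}'-\sk{u_1}{D'u'}' . \]
Apply \eqref{gard} to $w_1u_1$ and use $|dw_1|\le Cw_1$. This gives
\begin{equation}\label{wg}
\|w_1\nabla u_1\|\le C(\|w_1u\|+\|w_1Du\|).
\end{equation}
If $\delta$ is given by \eqref{delta}, then $\Phi=\sk{(D-D')u_1}{u'}'$ and
$|(D-D')u_1|\le C\delta(|u_1|+|\nabla u_1|)$. The assertion follows from \eqref{wg} and
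$\delta\le Cw_1^2$.

In the de Rham case we must not differentiate $g'$. We have
\[ \sk{Du_1}{u'}'=\sk{du_1}{u'}'+\sk{Ad^*u_1}{u'},\qquad
   \sk{u_1}{D'u'}'=\sk{Au_1}{du'}+\sk{du_1}{u'}' , \]
where $d^*$ belongs to $g$. Since $\sk{d^*u_1}{u'}=\sk{u_1}{du'}$, it follows that
\[ \Phi=\sk{(A-1)d^*u_1}{u'}-\sk{(A-1)u_1}{du'} . \]
The first term is estimated by \eqref{wg}. For the second, $d^2=0$ implies
$\|d(w_1u')\|'\le\|D'(w_1u')\|'$. Hence
$\|w_1du'\|'\le C(\|w_1u'\|'+\|w_1D'u'\|')$, which completes the proof.
\end{proof}

\begin{prop}\label{geo}
Let $(H,H')=(D,D')$ or $(D^2,D'^2)$. Then the operators $H$ and $\cI^*H'\cI$ satisfy
\eqref{wBw} for a suitable $z_0$.
\end{prop}

\begin{proof}
Let $L$ bound $|d\log w_1|$ in both metrics. Choose $\mu>L$ and let $z=\pm i\mu$. For $u$ in the
domain of $D$, also $w_1u$ is in the domain, and
\[ \mu\|w_1u\|\le\|(D-z)w_1u\|\le\|w_1(D-z)u\|+L\|w_1u\| . \]
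Consequently
\begin{equation}\label{wres}
\|w_1u\|+\|w_1Du\|\le C\|w_1(D-z)u\|,
\end{equation}
and the same holds for $D'$. Insert $u=(D-z)^{-1}\phi$ and $u'=(D'-\bar z)^{-1}\phi'$ into
\ref{form}. We obtain
\[ |\sk{((D'-z)^{-1}J-J(D-z)^{-1})\phi}{\phi'}'|\le C\|w_1\phi\|\,\|w_1\phi'\|' . \]
By \eqref{IJ} and \eqref{wres}, the same estimate holds for
\[ X=(D'-z)^{-1}\cI-\cI(D-z)^{-1}. \]
Thus $X=w_1B_1w_1$ with $B_1$ bounded, and so $X=wBw$ with $B=(w_1/w)B_1(w_1/w)$.

Since $w_1/w\to0$ at infinity, $B$ is a norm limit of operators $1_{Z'}B1_Z$ with
$Z\subset M$ and $Z'\subset M'$ compact. These operators equal
$(1_{Z'}w^{-1})X(w^{-1}1_Z)$. They are compact, because $1_{Z'}(D'-z)^{-1}$ and $(D-z)^{-1}1_Z$
are compact by Rellich's lemma. Hence $B$ is compact. As $\cI^*X=w(\cI^*B)w$, this is the
assertion for $(D,D')$.

For the squares take $z_0=-\mu^2$ and use
\[ (D^2+\mu^2)^{-1}=\frac1{2i\mu}\big((D-i\mu)^{-1}-(D+i\mu)^{-1}\big). \qedhere \]
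\end{proof}

\section{Scattering theory and the absolutely continuous spectrum}

We can now prove the main result. On $M'$ we extend $r$ by zero over the interior of $K'$.

\begin{theorem}\label{main}
Let $E\to M$ be a periodic Clifford bundle of exponent $\nu$, and let $E'\to M'$ be a short
range perturbation of it. Let $(H,H')=(D,D')$ or $(D^2,D'^2)$.

{\bf a)} For $s>\nu/2$, the operator $(1+r)^{-s}(H'-z)^{-1}(1+r)^{-s}$ has nontangential limits
in the operator norm, from both half planes, at almost every real point.

{\bf b)} The wave operators
\[ W_\pm(H',H)=\slim_{t\to\pm\infty}e^{itH'}Je^{-itH}P_{ac}(H) \]
exist and map $\cH_{ac}(H)$ unitarily onto $\cH'_{ac}(H')$. In particular, the absolutely
continuous parts of $H$ and $H'$ are unitarily equivalent.

{\bf c)} The operators $W_\pm(D'^2,D^2)$ intertwine $D$ and $D'$. If $E$ and $E'$ carry gradings
which agree over $M_\ext$, they intertwine the gradings too, so the pair is a supersymmetric
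scattering system.
\end{theorem}

\begin{proof}
By \ref{lap} and \ref{geo}, theorem \ref{abs} applies to $H$ and $\cI^*H'\cI$. Part a) follows,
since $\cI w=w\cI$ and $(1+r)^{-s}\le Cw$.

We also obtain b) with $\cI$ in place of $J$. By \eqref{IJ},
$\|(\cI-J)u\|'\le C\|w_1u\|$. Moreover $w_1(H-i)^{-1}$ is compact, because $w_1\to0$ at infinity.
For $u\in\cH_{ac}(H)$, the vectors $e^{-itH}u$ tend weakly to zero. Hence
$(\cI-J)e^{-itH}P_{ac}(H)\to0$ strongly, and b) is proved.

The operator $X$ in the proof of \ref{geo} is compact. Therefore $Xe^{-itD^2}P_{ac}(D^2)\to0$
strongly. This means $(D'-z)^{-1}W_\pm=W_\pm(D-z)^{-1}$ for $W_\pm=W_\pm(D'^2,D^2)$. Finally,
the gradings commute with $D^2$ and $D'^2$ and are intertwined by $J$.
\end{proof}

In the de Rham case $J$ preserves the degree of forms. If $G$ is a finitely generated deck
group, $r(\gamma o)$ is comparable to the word length of $\gamma$. So \eqref{RD} is then a
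property of the group alone, and we obtain the following.

\begin{coro}\label{forms}
Let $(M,g)$ be an infinite Galois covering of a closed Riemannian manifold, whose deck group
satisfies \eqref{RD}. Let $(M',g')$ arise from $M$ by a compact topological perturbation and a
change of the metric with
\[ |g'-g|=O(r^{-\nu-\varepsilon}),\qquad\varepsilon>0 . \]
Then in every degree $q$ the wave operators of the pair $(\Delta_q(g'),\Delta_q(g))$ exist and
are complete. The two operators have the same absolutely continuous spectrum, with the same
multiplicity. \qed
\end{coro}

The curvature of $g'$ need not be bounded here.

\begin{remark}
$M$ may also be a finite disjoint union of periodic manifolds, each with its own group, base
point and exponent. Theorem \ref{lap} passes to finite direct sums, and sections 5 and 6 do not
use connectedness. For instance, the absolutely continuous part of $\Delta_q$ on a short range
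perturbation of a connected sum of such manifolds is the direct sum of those of the summands.
\end{remark}

Known theorems on rapid decay supply many {\bf examples}; see \cite{Cha} for a survey.
In 1)--3) the metric on the closed base manifold is arbitrary.

{\bf 1)} Word hyperbolic groups satisfy \eqref{RD} with $\nu=3$ \cite{Ha,dH,BGa}. This covers
the universal coverings of all closed manifolds which admit a metric of negative curvature.
Decay $O(r^{-3-\varepsilon})$ suffices, whatever the dimension and the volume entropy.

{\bf 2)} The fundamental group of a closed orientable $3$--manifold has rapid decay if and only
if no prime summand has Sol geometry \cite{CG}. So \ref{forms} applies, with a suitable $\nu$,
to every noncompact universal covering of such a manifold without a Sol summand.

{\bf 3)} The same holds if the deck group acts properly and cocompactly on a CAT(0) cube complex
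\cite{CR}, is a mapping class group \cite{BM}, is a cocompact lattice in $SL_3(\R)$ or $SL_3(\C)$
\cite{La}, or is hyperbolic relative to subgroups with rapid decay \cite{DS}.

{\bf 4)} Connected semisimple Lie groups $G$ with finite centre have rapid decay, by a theorem
going back to Herz \cite{CPS}. Hence \ref{main} applies to all $G$--homogeneous Clifford bundles
over symmetric spaces of noncompact type, in any rank. It also applies to forms on a noncompact
$G$ itself, with any left invariant metric.

\section{Non--existence of wave operators on solvable groups}

Finally we show that a hypothesis on the group is needed, and that the exponent has to depend
on the group. Here $\Delta=d^*d$ acts on functions, and $J$ is the identity map.

\begin{theorem}\label{counter}
In each of the following cases there are a left invariant metric $g$ and a smooth function
$v\ge0$ such that the wave operator $W_+(\Delta(g'),\Delta(g))$ does not exist for
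$g'=(1+v)^{-1}g$.

{\bf a)} $M$ is the three dimensional group Sol, and $v=O(e^{-r/4})$.

{\bf b)} For any given integer $m\ge2$, $M$ is a suitable simply connected nilpotent Lie group
of dimension $2m-1$, and $v=O(r^{-m})$.

\noindent
In both cases $(M,g)$ is the universal covering of a closed manifold. In case b) the deck group
has rapid decay.
\end{theorem}

\begin{proof}
{\bf 1.} \emph{The groups.}
For a homomorphism $\rho:\R^{m-1}\to SL_m(\R)$ consider $M=\R^m\rtimes_\rho\R^{m-1}$, with
coordinates $(x,y)$ and the left invariant metric
\[ g=|\rho(y)^{-1}dx|^2+|dy|^2 . \]
The volume element is $dx\,dy$, and $n=2m-1$. We specify $\rho$, a covector $\xi^0$ and a
splitting $x=(x',x'')$.

In case a), let $m=2$, $\rho(y)=\operatorname{diag}(e^y,e^{-y})$, $\xi^0=(1,1)$ and $x''=x$.
There is no variable $x'$.

In case b), let $\rho(y)=\exp(y_1S+\dots+y_{m-1}S^{m-1})$, where $Se_j=e_{j+1}$ for $j<m$ and
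$Se_m=0$. Let $\xi^0=e_m$ and $x''=x_m$.

Sol has cocompact lattices. The group in b) is nilpotent with rational structure constants, so
it has a cocompact lattice too. This lattice has polynomial growth, hence rapid decay \cite{Jo}.

For a compact set $Z$ in the space of the variables $(x',y)$, put
$\tilde Z=\{(x,y)\mid(x',y)\in Z\}$. Write $\langle x''\rangle=(1+|x''|^2)^{1/2}$. We claim that
on $\tilde Z$
\begin{equation}\label{distort}
r\le4\log\langle x''\rangle+C\ \text{ in case a)},\qquad
r\le C\langle x''\rangle^{1/m}\ \text{ in case b)}.
\end{equation}
In case a), change $x_1$ at the height $y=\log\langle x''\rangle$ and $x_2$ at the opposite
height. In case b), the commutator of $(0,y)$ and $(x,0)$ is $((\rho(y)-1)x,0)$, and
$(e^{tS}-1)^{m-1}(\pm te_1)=\pm t^me_m$. So $(\pm t^me_m,0)$ is a product of a fixed number of
elements of length at most $t$. This proves \eqref{distort}.

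\medskip\noindent{\bf 2.} \emph{Wave packets.}
In both cases $(\tau,\eta)\mapsto\xi=\tau\rho(\eta)^T\xi^0$ is a diffeomorphism of
$(0,\infty)\times\R^{m-1}$ onto an open set $\mathcal O\subset\R^m$. We have
$\tau=\sqrt{\xi_1\xi_2}$ in case a) and $\tau=\xi_m$ in case b). The function
$V_0(y)=|\rho(y)^T\xi^0|^2$ tends to infinity with $|y|$.

The operators $-\sum\partial_{y_j}^2+\tau^2V_0$ therefore have compact resolvent, and their form
domain is independent of $\tau$. The lowest eigenvalue $e(\tau)$ is simple. By analytic
perturbation theory and elliptic regularity, $e(\tau)$ and the normalized positive eigenfunction
$\phi_\tau(y)$ are smooth in all variables, and $e'(\tau)=2\tau\int V_0\phi_\tau^2>0$.

On functions $e^{ix\cdot\xi}\phi(y)$ the Laplacian acts as
$-\sum\partial_{y_j}^2+\tau^2V_0(y+\eta)$. So for $0\ne a\in C_c^\infty(\mathcal O)$,
\[ \psi_t(x,y)=\int e^{i(x\cdot\xi-te(\tau))}a(\xi)\,\phi_\tau(y+\eta)\,d\xi \]
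equals $e^{-it\Delta}\psi_0$. The function $e(\tau)$ depends only on the variables $\xi''$ dual
to $x''$. On $\supp a$ we have $\partial e/\partial\xi_m\ge2\kappa$ for some $\kappa>0$.

Let $t\ge1$. Integration by parts in $\xi_m$ shows that $\psi_t$ and each of its derivatives are
$O(t^{-\infty})$ on $\tilde Z\cap\{|x''|\le\kappa t\}$. By Plancherel's theorem they are bounded
in $L_2(\tilde Z)$. Hence for every $Z$ and every multi-index $\alpha$,
\begin{equation}\label{up}
\|\langle x''\rangle^{-1}\partial^\alpha\psi_t\|_{L_2(\tilde Z)}=O(t^{-1}),\qquad
\int_{\tilde Z}\langle x''\rangle^{-1}|\psi_t|^2\le\frac{\|\psi_0\|^2}{\kappa t}+O(t^{-2}).
\end{equation}

Fix $Z_0$ with $\|\partial_{x_m}\psi_0\|_{L_2(\tilde Z_0)}>0$. By Plancherel's theorem in $x''$,
the norm $\|\partial_{x_m}\psi_t\|_{L_2(\tilde Z_0)}$ does not depend on $t$, while
$\|\langle x''\rangle\partial_{x_m}\psi_t\|_{L_2(\tilde Z_0)}=O(t)$. So at least half of the
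squared norm lies in a region $\langle x''\rangle\le Ct$. Thus, for some $c_0>0$,
\begin{equation}\label{low}
\int_{\tilde Z_0}\langle x''\rangle^{-1}|d\psi_t|^2\ge\frac{c_0}t .
\end{equation}

\medskip\noindent{\bf 3.} \emph{The perturbation.}
Choose a smooth compactly supported function $\omega(x',y)\ge0$ with $\omega=1$ on $Z_0$ and
\[ \frac n4\,\|\psi_0\|^2\sup|\Delta\omega|\le\frac{c_0\kappa}2 . \]
A product of cut--off functions $\omega_1(y/L_1)\,\omega_2(x'/L_2)$ has these properties, if first
$L_1$ and then $L_2$ is chosen large. Set $v=\omega\langle x''\rangle^{-1}$. By \eqref{distort},
$v$ has the asserted decay.

Multiplication by $(1+v)^{n/4}$ is a unitary map $\cI:L_2(g)\to L_2(g')$. Inserting it into the
Dirichlet form of $g'$ gives
\[ \tilde\Delta:=\cI^*\Delta(g')\cI=\Delta+V,\qquad
   V=d^*v\,d+q,\qquad q=\frac n4\Delta v+\frac{n^2}{16}\frac{|dv|^2}{1+v}. \]
The coefficients of $V$ are supported in $\tilde Z$ with $Z=\supp\omega$. They are
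$O(\langle x''\rangle^{-1})$, and
$q=\frac n4\langle x''\rangle^{-1}\Delta\omega+O(\langle x''\rangle^{-2})$. From \eqref{up} and
\eqref{low} we obtain
\begin{equation}\label{coul}
\|V\psi_t\|=O(t^{-1}),\qquad\sk{V\psi_t}{\psi_t}\ge\frac{c_0}{2t}-O(t^{-2}).
\end{equation}

We finish with the classical argument for the Coulomb potential \cite[Section XI.9]{RS}.
By \eqref{up}, $(\cI-J)\psi_t\to0$. The vector $\psi_0$ is absolutely continuous, since $e$ has
no critical point on $\supp a$. If the wave operator existed, then $e^{it\tilde\Delta}\psi_t$
would converge to some $\psi'$, i.e. $\|e^{-it\tilde\Delta}\psi'-\psi_t\|\to0$. By \eqref{coul},
\[ \frac d{dt}\operatorname{Im}\sk{e^{it\tilde\Delta}\psi_t}{\psi'}
   =\operatorname{Re}\sk{V\psi_t}{e^{-it\tilde\Delta}\psi'}\ge\frac{c_0}{2t}-o(t^{-1}). \]
This is impossible, because the function being differentiated is bounded.
\end{proof}

\begin{thebibliography}{99}

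\bibitem{Ag} {\sc S. Agmon}, {\em Spectral properties of Schr\"odinger operators and scattering
theory}, Ann. Scuola Norm. Sup. Pisa 2 (1975), 151--218.

\bibitem{Az} {\sc N. Azamov}, {\em Limiting absorption principle for perturbed operator},
arXiv:2110.01000.

\bibitem{Ba} {\sc R. Baumgarth}, {\em Scattering theory for the Hodge Laplacian},
J. Geom. Anal. 32 (2022).

\bibitem{BM} {\sc J. Behrstock} and {\sc Y. Minsky}, {\em Centroids and the rapid decay property
in mapping class groups}, J. London Math. Soc. 84 (2011), 765--784.

\bibitem{BGM} {\sc F. Bei, B. G\"uneysu} and {\sc J. M\"uller}, {\em Scattering theory of the
Hodge--Laplacian under a conformal perturbation}, J. Spectr. Theory 7 (2017), 235--267.

\bibitem{BE} {\sc M. Sh. Birman} and {\sc S. B. Entina}, {\em The stationary method in the
abstract theory of scattering}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 401--430.

\bibitem{BY} {\sc M. Sh. Birman} and {\sc D. R. Yafaev}, {\em The scattering matrix for a
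perturbation of a periodic Schr\"odinger operator by decreasing potential},
Algebra i Analiz 6 (1994), no. 3, 17--39.

\bibitem{BoG} {\sc S. Boldt} and {\sc B. G\"uneysu}, {\em Scattering theory and spectral
stability under a Ricci flow for Dirac operators}, arXiv preprint, 2020.

\bibitem{BGa} {\sc A. Boyer} and {\sc \L. Garncarek}, {\em Asymptotic Schur orthogonality in
hyperbolic groups with application to monotony}, arXiv:1610.06429.

\bibitem{Cha} {\sc I. Chatterji}, {\em Introduction to the Rapid Decay property},
arXiv:1604.06387.

\bibitem{CG} {\sc I. Chatterji} and {\sc F. Gautero}, {\em Distortion in graphs of groups and
Rapid Decay classification of 3--manifold groups}, arXiv:2401.14803.

\bibitem{CPS} {\sc I. Chatterji, Ch. Pittet} and {\sc L. Saloff-Coste}, {\em Connected Lie groups
and property RD}, Duke Math. J. 137 (2007), 511--536.

\bibitem{CR} {\sc I. Chatterji} and {\sc K. Ruane}, {\em Some geometric groups with rapid decay},
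Geom. Funct. Anal. 15 (2005), 311--339.

\bibitem{Ch} {\sc P. Chernoff}, {\em Essential self-adjointness of powers of generators of
hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem{DS} {\sc C. Dru\c tu} and {\sc M. Sapir}, {\em Relatively hyperbolic groups with rapid
decay property}, Int. Math. Res. Not. 2005, 1181--1194.

\bibitem{Ei} {\sc J. Eichhorn}, {\em Relative zeta functions, determinants, torsion, index
theorems and invariants for open manifolds}, arXiv preprint, November 2001.

\bibitem{GT} {\sc B. G\"uneysu} and {\sc A. Thalmaier}, {\em Scattering theory without injectivity
radius assumptions, and spectral stability for the Ricci flow},
Ann. Inst. Fourier 70 (2020), 437--456.

\bibitem{Ha} {\sc U. Haagerup}, {\em An example of a non nuclear $C^*$--algebra, which has the
metric approximation property}, Invent. Math. 50 (1979), 279--293.

\bibitem{dH} {\sc P. de la Harpe}, {\em Groupes hyperboliques, alg\`ebres d'op\'erateurs et un
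th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris 307 (1988), 771--774.

\bibitem{HPW} {\sc R. Hempel, O. Post} and {\sc R. Weder}, {\em On open scattering channels for
manifolds with ends}, J. Funct. Anal. 266 (2014), 5526--5583.

\bibitem{IL} {\sc H. Isozaki} and {\sc M. Lassas}, {\em Inverse scattering on non-compact
manifolds with general metric}, arXiv:2004.06431.

\bibitem{IS} {\sc K. Ito} and {\sc E. Skibsted}, {\em Scattering theory for Riemannian
Laplacians}, J. Funct. Anal. 264 (2013), 1929--1974.

\bibitem{Jo} {\sc P. Jolissaint}, {\em Rapidly decreasing functions in reduced $C^*$--algebras of
groups}, Trans. Amer. Math. Soc. 317 (1990), 167--196.

\bibitem{Kai} {\sc K. Kaizuka}, {\em Resolvent estimates on symmetric spaces of noncompact type},
J. Math. Soc. Japan 66 (2014), 895--926.

\bibitem{KK} {\sc T. Kato} and {\sc S. T. Kuroda}, {\em The abstract theory of scattering},
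Rocky Mountain J. Math. 1 (1971), 127--171.

\bibitem{Ko} {\sc P. Koosis}, {\em Introduction to $H_p$ spaces}, 2nd edition, Cambridge 1998.

\bibitem{La} {\sc V. Lafforgue}, {\em A proof of property (RD) for cocompact lattices of
$SL(3,\R)$ and $SL(3,\C)$}, J. Lie Theory 10 (2000), 255--267.

\bibitem{MS} {\sc W. M\"uller} and {\sc G. Salomonsen}, {\em Scattering theory for the Laplacian
on manifolds with bounded curvature}, J. Funct. Anal. 253 (2007), 158--206.

\bibitem{RS} {\sc M. Reed} and {\sc B. Simon}, {\em Methods of modern mathematical physics},
vols. III and IV, New York 1979 and 1978.

\bibitem{Ya} {\sc D. R. Yafaev}, {\em Mathematical scattering theory. General theory},
Transl. Math. Monographs 105, Providence 1992.

\end{thebibliography}
\end{document}
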